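# Rough transport with a DiPerna–Lions drift: a short proof by mollified Euler maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nilssen and Vean proved well-posedness of $\partial_tu=b\cdot\nabla u+\dot{\mathbf X}\cdot\nabla u$ for a Sobolev drift $b$ and a strongly geometric rough vector field $\mathbf X$ of arbitrary finite $p$-variation. We give a short, self-contained proof. On each short time interval we replace the differential operators that define the equation by composition with one diffeomorphism, a mollified Euler step. The rough analysis then reduces to Taylor's formula and one bisection argument. The proof needs only weak geometricity.

## 1. Introduction

### 1.1 Setting

Fix $p\in(1,\infty)$, and put $N=\lfloor p\rfloor$ and $\theta=(N+1)/p>1$. We write $\|f\|_k=\max_{|\alpha|\le k}\|\partial^\alpha f\|_{L^\infty}$; Lebesgue norms are written in full. Test functions belong to $C_c^\infty$. The closed $\delta$-neighbourhood of a compact set $K$ is $K_\delta$. A *control* is a continuous superadditive function $w(s,t)\ge0$ on $\{0\le s\le t\le T\}$ with $w(s,s)=0$. Constants in $\lesssim$ and $O(\cdot)$, and constants called $C$, depend only on $d,p$ unless stated otherwise.

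We study
$$\partial_tu=b\cdot\nabla u+\dot{\mathbf X}\cdot\nabla u\qquad\text{on }[0,T]\times\mathbb R^d,$$
where
$$b\in L^1(0,T;L^\infty\cap W^{1,1}_{\rm loc}),\qquad \operatorname{div}b\in L^1(0,T;L^\infty).\tag{1}$$

The driver consists of fields $X^n_{st}:(\mathbb R^d)^n\to(\mathbb R^d)^{\otimes n}$, $1\le n\le N$, with $X^0=1$. We assume that, for a control $w$ and all $s\le r\le t$,
$$\|X^n_{st}\|_{N+1}\le w(s,t)^{n/p},\qquad X^n_{st}=\sum_{k+l=n}X^k_{sr}\otimes X^l_{rt},\qquad \Delta_{k,l}X^{k+l}_{st}=X^k_{st}\otimes X^l_{st}\quad(k+l\le N).\tag{2}$$
Each factor of a tensor product has its own variables. The operator $\Delta_{k,l}$ is the sum of simultaneous permutations of variables and tensor slots that sends $f_1\otimes\dots\otimes f_{k+l}$ to $\sum_{|I|=k}f_I\otimes f_{I^c}$, where $f_I=\bigotimes_{i\in I}f_i$ in increasing order.

The last identity in (2) is *weak geometricity*. Iterated integrals of continuous paths of bounded variation satisfy it. Hence so do their limits, the *strongly geometric* rough paths.

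For vector fields $f_1,\dots,f_n$, put
$$\mathcal A(f_1\otimes\dots\otimes f_n)\varphi=f_n\cdot\nabla\big(\cdots(f_1\cdot\nabla\varphi)\big).$$
By the product rule, the value at $x$ is a bilinear expression in the derivatives of $F=f_1\otimes\dots\otimes f_n$ of order at most $n-1$ at $(x,\dots,x)$, and the derivatives of $\varphi$ of orders $1,\dots,n$ at $x$. The same expression defines $\mathcal A(F)$ for every $F\in C^{n-1}$. This is the casting operator of [NV]. Set
$$A^n_{st}=\mathcal A(X^n_{st}),\qquad A^0_{st}=I,\qquad A_{st}=\sum_{n=0}^NA^n_{st}.$$

For a bounded measurable path $u:[0,T]\to L^1_{\rm loc}$, define
$$\mu_{st}(\phi)=-\int_s^t\langle u_r,\operatorname{div}(b_r\phi)\rangle\,dr,\qquad u^\natural_{st}(\phi)=\langle u_t,\phi\rangle-\langle u_s,A_{st}^*\phi\rangle-\mu_{st}(\phi).$$
We call $u$ a **solution** if for each compact $K$ there is a control $w_K$ such that
$$|u^\natural_{st}(\phi)|\le w_K(s,t)^\theta\|\phi\|_{N+1}\qquad\text{whenever }\operatorname{supp}\phi\subset K.$$
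By mollification, one may equivalently use compactly supported $\phi\in W^{N+1,\infty}$, as in [NV]. A solution is

- an *$L^2$ solution* if $\sup_t\|u_t\|_{L^2}<\infty$;
- *locally bounded* if $\sup_t\|u_t\|_{L^\infty(K)}<\infty$ for every compact $K$;
- *renormalized* if $\beta(u)$ is a solution for every bounded Lipschitz function $\beta$.

### 1.2 The theorem

**Theorem.** *Assume (1) and (2).*

**(a)** *For every $u_0\in L^2\cap L^\infty_{\rm loc}$ there is exactly one locally bounded $L^2$ solution starting at $u_0$. It is renormalized.*

**(b)** *For every $u_0\in L^2$ there is exactly one renormalized $L^2$ solution starting at $u_0$. It belongs to $C([0,T];L^2)$, depends linearly on $u_0$, and satisfies*
$$\sup_{t\le T}\|u_t\|_{L^2}\le C_*\|u_0\|_{L^2}.$$

Here and below, $C_*$ depends only on $d$, $p$, $T$, $w(0,T)$ and $\int_0^T(\|b_r\|_{L^\infty}+\|\operatorname{div}b_r\|_{L^\infty})\,dr$.

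This contains the main theorem of Nilssen and Vean [NV, Theorem 1.1]. Their solutions are locally bounded by definition [NV, Definition 5.1]. Thus (a) gives existence and uniqueness in exactly their class, for every datum for which such a solution can exist. For the remaining $L^2$ data the class has to be enlarged, and (b) does this.

Some restriction on the class is necessary. The appendix, which is not used in the proof, shows that uniqueness among *all* $L^2$ solutions is false under (1), even for $\mathbf X=0$.

### 1.3 Previous work and what is new

The case $\mathbf X=0$ is due to DiPerna and Lions [DL]. For $p<3$, Bailleul and Gubinelli [BG] introduced the above notion of solution, and proved uniqueness by doubling the variables and rescaling near the diagonal. The method was developed in [DGHT, HN]. Galeati, Leahy and Nilssen [GLN] treated DiPerna–Lions drifts for $p<3$ and divergence-free noise of the form $\sum_k\xi_k(x)Z^k_t$. Bellingeri, Djurdjevac, Friz and Tapia [BDFT] allowed arbitrary roughness, with smoother coefficients and no Sobolev drift.

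To my knowledge, [NV] contains the only previous proof for general $p$ under the present regularity assumptions. It develops a calculus for the adjoints of casting operators, lifts the rough path to doubled variables, and tracks cancellations in rescaled tensor fields at every level. Its a priori estimates use the sewing lemma, a hierarchy of partial remainders, and smoothing operators that respect supports.

The new step here is to replace $A_{st}$ by $f\mapsto f\circ\psi_{st}$ for a suitable diffeomorphism $\psi_{st}$. Suppose the noise has size $h$ on $[s,t]$. The $n$th term of the Euler step has size $h^n$ and has $N+2-n$ derivatives. Mollifying it at length $h$ supplies $n$ more derivatives at cost $h^{-n}$. So the mollified step is controlled in $C^{N+2}$, and it acts on $W^{N+1,\infty}$ test functions **without loss of derivatives**. This has three consequences.

- The a priori estimate follows from a single identity, with no scale of spaces or partial remainders.
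- Doubling the variables just replaces $\psi$ by $\psi\times\psi$. The rescaling involves one difference quotient, whatever the value of $N$.
- Iterating the same maps gives existence. This removes the strong geometricity that [NV] needs for existence.

I keep the doubling and rescaling of [BG, DGHT], the commutator limit of [DL], and their strategy of estimating $u^2$. The bisection argument is Davie's [Da], applied to test functions. For Euler expansions and approximate flows of rough differential equations see also [Ba, BL, Le], and for splitting schemes see [FO].

Besides its main theorem, [NV] contains an existence result under weaker spatial assumptions and a result on perturbation of the coefficients. I do not treat those.

## 2. The mollified Euler map

### 2.1 Algebra

For $n\le N$ and smooth $f,f'$,
$$A^n_{st}=\sum_{k+l=n}A^k_{rt}A^l_{sr},\qquad A^n_{st}(ff')=\sum_{k+l=n}(A^k_{st}f)(A^l_{st}f').\tag{3}$$
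To see this, extend $F\otimes G\mapsto(\mathcal A(F)f)(\mathcal A(G)f')$, for $F,G$ of degrees $k,l$, to a linear map $\mathcal A_{k,l}$ in the same way as we extended $\mathcal A$. Then
$$\mathcal A(F\otimes G)=\mathcal A(G)\mathcal A(F),\qquad \mathcal A(F)(ff')=\sum_{k+l=\deg F}\mathcal A_{k,l}(\Delta_{k,l}F).$$
For tensor products of vector fields, these identities are the definition and the product rule. They hold in general because, at a given point, we may replace each field by a Taylor polynomial, which is a sum of such products. Now (2) gives (3).

Define the vector fields $a^n_{st}=A^n_{st}\mathrm{id}$ for $1\le n\le N$. They involve at most $n-1$ derivatives of $X^n_{st}$, so
$$\|a^n_{st}\|_{N+2-n}\lesssim w(s,t)^{n/p}.$$
We omit the subscript $st$ when it is fixed.

Fix $x$. By (3), the map $f\mapsto\sum_{n=0}^N\tau^nA^nf(x)$ is a unital algebra homomorphism from polynomials to $\mathbb R[\tau]/(\tau^{N+1})$. It is determined by its values on the coordinate functions, so it sends $f$ to $f(x+\sum_n\tau^na^n(x))$. Comparing coefficients gives
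$$A^nf=\sum_{j=1}^n\frac1{j!}\sum_{n_1+\dots+n_j=n}D^jf:a^{n_1}\otimes\dots\otimes a^{n_j},\tag{4}$$
where all $n_i\ge1$ and the colon denotes full contraction. Both sides are differential operators of order at most $n$, so (4) holds for all $f\in C^n$.

### 2.2 Definition of the map

Let $\kappa\in(0,1]$ be a small constant depending only on $d,p$. It will be fixed in Lemma 3, and the constants used up to that choice do not depend on it.

A **clock** is a continuous strictly increasing function $\sigma$ on $[0,T]$ such that $h_{st}:=(\sigma_t-\sigma_s)^{1/p}$ satisfies
$$\|a^n_{st}\|_{N+2-n}\le\kappa h_{st}^n,\qquad \int_s^t\big(\|b_r\|_{L^\infty}+\|\operatorname{div}b_r\|_{L^\infty}\big)dr\le h_{st}^p.\tag{5}$$
Since $w(s,t)\le w(0,t)-w(0,s)$, the function
$$\sigma^0_t=t+C\kappa^{-p}w(0,t)+\int_0^t\big(\|b_r\|_{L^\infty}+\|\operatorname{div}b_r\|_{L^\infty}\big)dr$$
is a clock. Adding a continuous nondecreasing function to a clock gives another clock.

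Fix a clock and write $h=h_{st}$. By (4) and (5),
$$\|(A_{st}^*-I)\phi\|_0\lesssim\sum_{n=1}^Nh^n\|\phi\|_n.\tag{6}$$

Fix $\rho\in C_c^\infty(\{|z|<1\})$ with integral one and vanishing moments of orders $1,\dots,N$. Put $\rho_h=h^{-d}\rho(\cdot/h)$. For $0<h\le1$ we have the standard estimates
$$\begin{aligned}\|\rho_h*f-f\|_j&\lesssim h^{k-j}\|f\|_k&&(j\le k\le N+1),\\ \|\rho_h*f\|_j&\lesssim h^{k-j}\|f\|_k&&(k\le j\le N+2).\end{aligned}\tag{7}$$
When $0<h_{st}\le1$, define
$$g_{st}=\rho_{h_{st}}*(a^1_{st}+\dots+a^N_{st}),\qquad \psi_{st}=\mathrm{id}+g_{st}.$$

Apply (7) to each $a^n$ with $k=N+2-n$. Use the first estimate if $n\le N+1-j$, and the second otherwise. This gives the key bound
$$\Big\|g-\sum_{1\le n\le N+1-j}a^n\Big\|_j\lesssim\kappa h^{N+2-j}\qquad(1\le j\le N+2).\tag{8}$$
For $j=N+1$ and $j=N+2$ the sum is empty, so
$$\|g\|_{N+1}\lesssim\kappa h,\qquad \|g\|_{N+2}\lesssim\kappa.\tag{9}$$

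For small $\kappa$, each map $\mathrm{id}+\tau g$ with $0\le\tau\le1$ is therefore a smooth diffeomorphism. The derivatives of its inverse of orders $1,\dots,N+2$ are $O(1)$. Put
$$\chi_{st}=\psi_{st}^{-1},\qquad J_{st}=\det D\chi_{st},\qquad P_{st}\phi=J_{st}\,(\phi\circ\chi_{st}).$$
Then $\langle f\circ\psi_{st},\phi\rangle=\langle f,P_{st}\phi\rangle$.

**Lemma 1.** *If $s<r<t$ and $h=h_{st}\le1$, then*
$$\|P_{st}\phi-A_{st}^*\phi\|_0\lesssim h^{N+1}\|\phi\|_{N+1},\tag{10}$$
$$\|\psi_{sr}\circ\psi_{rt}-\psi_{st}\|_1\lesssim h^{N+1}.\tag{11}$$

*Proof.* Both estimates come from Taylor's formula
$$f\circ\psi=\sum_{j=0}^k\frac1{j!}D^jf:g^{\otimes j}+\int_0^1\frac{(1-\tau)^k}{k!}\,\big(D^{k+1}f\circ(\mathrm{id}+\tau g)\big):g^{\otimes(k+1)}\,d\tau.\tag{12}$$

For (10), use (4) to write
$$Af=f+\sum_{j=1}^N\frac1{j!}D^jf:c^j,\qquad c^j=\sum_{n_1+\dots+n_j\le N}a^{n_1}\otimes\dots\otimes a^{n_j}.$$
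Only indices $n_i\le N+1-j$ occur in $c^j$. In the algebra $W^{j,\infty}$ we have $g=O(h)$, and $a^n=O(h^n)$ for these indices. Hence (8) gives
$$g^{\otimes j}=\Big(\sum_{n\le N+1-j}a^n\Big)^{\otimes j}+O(h^{N+2-j}h^{j-1})=c^j+O(h^{N+1})\quad\text{in }W^{j,\infty}.$$

Take $k=N$ and $f\in C_c^\infty$ in (12). Subtract $Af$, pair with $\phi$, and integrate by parts to move all derivatives off $f$. In the integral remainder, first substitute $y=x+\tau g(x)$, and note that $\|\phi\,g^{\otimes(N+1)}\|_{N+1}\lesssim h^{N+1}\|\phi\|_{N+1}$ by (9). We obtain
$$|\langle f,P\phi-A^*\phi\rangle|\lesssim h^{N+1}\|\phi\|_{N+1}\|f\|_{L^1},$$
which is (10).

For (11), all errors are measured in $W^{1,\infty}$. In this norm $a^n=O(h^n)$, and $g=\sum_{n\le N}a^n+O(h^{N+1})$ by (8). Insert this into (12) and collect the terms of total degree at most $k$ using (4). For $0\le k\le N-1$ we get
$$f\circ\psi_{rt}=\sum_{n=0}^kA^n_{rt}f+O(h^{k+1}\|f\|_{k+2}).$$
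Take $f=a^l_{sr}$ and $k=N-l$. By (5), the error is $O(h^{N+1})$. Summing over $l$ and using the first identity in (3), we find
$$\begin{aligned}\psi_{sr}\circ\psi_{rt}&=\psi_{rt}+\sum_{l=1}^Na^l_{sr}\circ\psi_{rt}+O(h^{N+1})\\&=\sum_{n,l\ge0,\ n+l\le N}A^n_{rt}A^l_{sr}\mathrm{id}+O(h^{N+1})=\psi_{st}+O(h^{N+1}).\qquad\square\end{aligned}$$

### 2.3 Two copies of the map

Let $0<\varepsilon\le1$. On pairs $(x,y)$ use the coordinates $(x,z)$, where $y=x+\varepsilon z$. In these coordinates, $\chi\times\chi$ and its Jacobian are
$$\chi^\varepsilon(x,z)=\Big(\chi(x),\ \int_0^1D\chi(x+\tau\varepsilon z)\,z\,d\tau\Big),\qquad J^\varepsilon(x,z)=J(x)J(x+\varepsilon z).\tag{13}$$
Put $P^\varepsilon_{st}\Phi=J^\varepsilon_{st}\,(\Phi\circ\chi^\varepsilon_{st})$. These formulas also make sense for $\varepsilon=0$.

**Lemma 2.** *Let $s<r<t$ and $h=h_{st}\le1$. Then $P_{st}$ enlarges supports by at most $C\kappa h$, and*
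$$\begin{aligned}\|P_{st}\phi\|_{N+1}&\le(1+C\kappa)\|\phi\|_{N+1},\\ \|P_{st}\phi-\phi\|_j&\lesssim h\|\phi\|_{j+1}\qquad(j=0,1),\\ \|(P_{sr}P_{rt}-P_{st})\phi\|_0&\lesssim h^{N+1}\|\phi\|_1.\end{aligned}$$
*The same holds for $P^\varepsilon$, uniformly in $\varepsilon$, on test functions supported in $\{|z|\le2\}$.*

*Proof.* We have $\chi-\mathrm{id}=-g\circ\chi$ and $D\chi=(D\psi)^{-1}\circ\chi$. So (9) and (11) give
$$\|\chi_{st}-\mathrm{id}\|_{N+2}\lesssim\kappa,\qquad\|\chi_{st}-\mathrm{id}\|_2\lesssim\kappa h,\qquad\|\chi_{rt}\circ\chi_{sr}-\chi_{st}\|_1\lesssim h^{N+1}.$$
Passing to the Jacobian costs one derivative. Thus the pair $(\chi-\mathrm{id},J-1)$ is $O(\kappa)$ in $W^{N+1,\infty}$ and $O(\kappa h)$ in $W^{1,\infty}$. The operator $P_{sr}P_{rt}$ is built in the same way from $\chi_{rt}\circ\chi_{sr}$, and its pair differs from that of $P_{st}$ by $O(h^{N+1})$ in $L^\infty$. The assertions follow from the chain rule and the mean value theorem.

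By (13), passing from $\chi$ to $(\chi^\varepsilon,J^\varepsilon)$ also costs one derivative on $\{|z|\le3\}$, uniformly in $\varepsilon$. So the same bounds hold there. Outside this set all the transformed test functions vanish, because for small $\kappa$ the maps involved change $z$ by at most $|z|/3$. $\square$

## 3. The a priori estimate

In the next lemma, $\mathbb T$ is either a subinterval of $[0,T]$ or a finite set of times whose clock values are equally spaced. The family $P$ may be replaced by $P^\varepsilon$, in which case we require $K\subset\{|z|\le1\}$.

**Lemma 3.** *Let $K$ be compact. For times in $\mathbb T$, let $f_t$ be functions and $\mu_{st}$ distributions such that $\mu_{st}=\mu_{sr}+\mu_{rt}$ and*
$$\|f_t\|_{L^1(K_1)}\le M,\qquad|\mu_{st}(\phi)|\le Mh_{st}^p\|\phi\|_1\quad\text{for }\operatorname{supp}\phi\subset K_1.$$
*Put*
$$R_{st}(\phi)=\langle f_t,\phi\rangle-\langle f_s,P_{st}\phi\rangle-\mu_{st}(\phi),$$
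*and let $\Lambda$ be the least constant such that*
$$|R_{st}(\phi)|\le\Lambda h_{st}^{N+1}\|\phi\|_{N+1}\quad\text{whenever }0<h_{st}\le1\text{ and }\operatorname{supp}\phi\subset K_{1-h_{st}}.\tag{14}$$
*If $\mathbb T$ is an interval, assume that $\Lambda<\infty$. If $\mathbb T$ is finite, assume that (14) holds for consecutive times with $CM$ in place of $\Lambda$. Then $\Lambda\lesssim M$.*

*Proof.* In both cases $\Lambda$ is finite. Let $s,t,\phi$ be as in (14), with $s,t$ not consecutive, and write $h=h_{st}$. Choose $r\in\mathbb T$ between them with $h_{sr}^p,h_{rt}^p\le\frac23h^p$. Since $h_{sr}^p+h_{rt}^p=h^p$,
$$h_{sr}^{N+1}+h_{rt}^{N+1}\le(2/3)^{\theta-1}h^{N+1}.$$
The definition of $R$ gives the identity
$$R_{st}(\phi)=R_{rt}(\phi)+R_{sr}(P_{rt}\phi)+\langle f_s,(P_{sr}P_{rt}-P_{st})\phi\rangle+\mu_{sr}(P_{rt}\phi-\phi).$$

With $C$ from Lemma 2, we now fix $\kappa$ so small that
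$$C\kappa\le1-(2/3)^{1/p},\qquad\gamma:=(1+C\kappa)(2/3)^{\theta-1}<1.$$
The first condition ensures that $P_{rt}\phi$ is supported in $K_{1-h_{sr}}$, and that every test function in the identity is supported in $K_1$. By Lemma 2 and $h^{p+1}\le h^{N+1}$,
$$|R_{st}(\phi)|\le(\gamma\Lambda+CM)h^{N+1}\|\phi\|_{N+1}.$$
Hence $\Lambda\le\gamma\Lambda+CM$. $\square$

**Corollary 4.** *For every solution $u$, every clock, all $s<t$, and all $\phi$ supported in a compact set $K$,*
$$|u^\natural_{st}(\phi)|\lesssim h_{st}^{N+1}\|\phi\|_{N+1}\sup_{s\le r\le t}\|u_r\|_{L^1(K_1)},\tag{15}$$
$$|\langle u_t-u_s,\phi\rangle|\lesssim h_{st}\|\phi\|_1\sup_{s\le r\le t}\|u_r\|_{L^1(K_2)}.\tag{16}$$

*Proof.* If $h_{st}\ge1$, both estimates hold for any path $u$, by (5) and (6). So let $h_{st}<1$.

Apply Lemma 3 on $[s,t]$ with $f=u$, with $M=C\sup_{[s,t]}\|u_r\|_{L^1(K_1)}$, and with the clock $\sigma+\delta w_{K_1}(0,\cdot)$ for small $\delta>0$. By (10), $R$ and $u^\natural$ differ by $O(Mh^{N+1}\|\phi\|_{N+1})$. Since $w_{K_1}\le\delta^{-1}h^p$ for this clock, $\Lambda$ is finite. The lemma gives (15) for the enlarged clock, with a constant independent of $\delta$. Let $\delta\to0$.

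For (16), put $\phi_h=\rho_h*\phi$. By (7), $\|\phi-\phi_h\|_0\lesssim h\|\phi\|_1$, and $h^j\|\phi_h\|_j\lesssim h\|\phi\|_1$ for $1\le j\le N+1$. The first bound handles $\phi-\phi_h$. The second, together with (5), (6) and (15), handles
$$\langle u_t-u_s,\phi_h\rangle=\langle u_s,(A^*_{st}-I)\phi_h\rangle+\mu_{st}(\phi_h)+u^\natural_{st}(\phi_h).\qquad\square$$

We record two consequences, using the clock $\sigma^0$.

**Closure.** Suppose that solutions $u^k$ are bounded in $L^1_{\rm loc}$ uniformly in $k$ and $t$, and that $u^k_t\to u_t$ in $L^1_{\rm loc}$ for each $t$. Then (15) passes to the limit, so $u$ is a solution.

**Mass bound.** Let $f\ge0$ be a solution with $\sup_t\|f_t\|_{L^1}<\infty$. In (16) take cutoffs $\phi(x/L)$ increasing to $1$ as $L\to\infty$. This gives
$$\big|\|f_t\|_{L^1}-\|f_s\|_{L^1}\big|\le Ch_{st}\sup_{s\le r\le t}\|f_r\|_{L^1}.\tag{17}$$
If $Ch_{st}\le\frac12$, it follows that $\sup_{[s,t]}\|f_r\|_{L^1}\le2\|f_s\|_{L^1}$. At most $C_*$ such intervals cover $[0,T]$, so
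$$\sup_t\|f_t\|_{L^1}\le C_*\|f_0\|_{L^1}.\tag{18}$$

## 4. The product rule

**Proposition 5.** *If $u$ and $v$ are locally bounded solutions, then so is $uv$.*

*Proof.* Fix a compact $U\subset\mathbb R^d$ and put $K=U\times\{|z|\le1\}$. For $(x,z)\in K_1$ and $0<\varepsilon\le1$, the segment from $x$ to $x+\varepsilon z$ lies in $U_3$. Use the clock
$$\sigma_t=\sigma^0_t+\int_0^t\|Db_r\|_{L^1(U_3)}\,dr.$$
In this proof constants may also depend on $u,v,U$. They depend on $\varepsilon$ only when written $C_\varepsilon$. Define
$$F^\varepsilon_t(x,z)=u_t(x)v_t(x+\varepsilon z),\qquad b^\varepsilon_t(x,z)=\Big(b_t(x),\int_0^1Db_t(x+\tau\varepsilon z)\,z\,d\tau\Big),$$
$$\mu^\varepsilon_{st}(\Phi)=-\int_s^t\langle F^\varepsilon_r,\operatorname{div}(b^\varepsilon_r\Phi)\rangle\,dr.$$
The field $b^\varepsilon$ is $(b(x),b(y))$ written in the coordinates $(x,z)$. Its divergence is $\operatorname{div}b(x)+\operatorname{div}b(x+\varepsilon z)$. Thus $F^\varepsilon$ and $\mu^\varepsilon$ satisfy the bounds in Lemma 3 with $M$ independent of $\varepsilon$. Let $R^\varepsilon$ be the remainder in that lemma, formed with $P^\varepsilon$.

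*Step 1: $\Lambda$ is finite for each fixed $\varepsilon$.* Let $h=h_{st}\le1$ and $\psi=\psi_{st}$. Put
$$R^u_{st}=u_t-u_s\circ\psi-\int_s^tb_r\cdot\nabla u_r\,dr,$$
and define $R^v$ in the same way. By (10) and (15), both are bounded by $Ch^{N+1}\|\phi\|_{N+1}$ on test functions supported in $U_3$.

Return to the coordinates $(x,y)$, which costs only a factor $C_\varepsilon$. We have
$$u_t\otimes v_t-(u_s\circ\psi)\otimes(v_s\circ\psi)=(u_t-u_s\circ\psi)\otimes v_t+(u_s\circ\psi)\otimes(v_t-v_s\circ\psi).$$
Therefore $R^\varepsilon_{st}$ becomes the distribution
$$\begin{aligned}&R^u_{st}\otimes v_t+(u_s\circ\psi)\otimes R^v_{st}\\&\qquad+\int_s^t\Big[(b_r\cdot\nabla u_r)\otimes(v_t-v_r)+(u_s\circ\psi-u_r)\otimes(b_r\cdot\nabla v_r)\Big]dr.\end{aligned}$$
Test it against $\Psi$ supported in $U_3\times U_3$. The first two terms are at most $Ch^{N+1}\|\Psi\|_{N+1}$. By (16) and Lemma 2, the distributions $v_t-v_r$ and $u_s\circ\psi-u_r$ are bounded by $Ch\|\phi\|_1$. So by (5) the integral is at most $Ch^{p+1}\|\Psi\|_2$. Hence $\Lambda\le C_\varepsilon$.

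Lemma 3 now removes the dependence on $\varepsilon$:
$$|R^\varepsilon_{st}(\Phi)|\le Ch^{N+1}\|\Phi\|_{N+1}\qquad(h\le1,\ \operatorname{supp}\Phi\subset K).\tag{19}$$

*Step 2: the limit $\varepsilon\to0$.* Take $\Phi(x,z)=\phi(x)\rho(z)$ with $\operatorname{supp}\phi\subset U$. Translations are continuous in $L^1_{\rm loc}$. Hence for every $r$, the functions $F^\varepsilon_r$ converge to $u_r(x)v_r(x)$ in $L^1(K_1)$, and they are uniformly bounded on $K_1$. For the same reason, for almost every $r$,
$$\operatorname{div}(b^\varepsilon_r\Phi)\to\operatorname{div}(b^0_r\Phi)\quad\text{in }L^1,\qquad b^0_r(x,z)=(b_r(x),Db_r(x)z).$$
The $L^1$ norms are dominated by an integrable function of $r$. By (13), $P^\varepsilon_{st}\Phi\to P^0_{st}\Phi$ uniformly.

The limit of $F^\varepsilon$ does not depend on $z$, so we can integrate $z$ out:
$$\int\operatorname{div}(b^0_r\Phi)\,dz=\operatorname{div}(b_r\phi),\qquad\int P^0_{st}\Phi\,dz=J^2\,(\phi\circ\chi)\int\rho(D\chi\,z)\,dz=P_{st}\phi.$$
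Thus (19) becomes
$$\Big|\langle u_tv_t,\phi\rangle-\langle u_sv_s,P_{st}\phi\rangle+\int_s^t\langle u_rv_r,\operatorname{div}(b_r\phi)\rangle\,dr\Big|\le Ch^{N+1}\|\phi\|_{N+1}.$$
By (10) we may replace $P_{st}$ by $A^*_{st}$. This gives $|(uv)^\natural_{st}(\phi)|\le C(\sigma_t-\sigma_s)^\theta\|\phi\|_{N+1}$ for $h\le1$. For $h>1$ the same bound follows from (5) and (6). $\square$

## 5. Existence

**Proposition 6.** *Every $u_0\in L^2\cap L^\infty_{\rm loc}$ is the initial value of a locally bounded $L^2$ solution.*

*Proof.* Use the clock $\sigma^0$. Let $\mathbb T_m=\{t_i\}$ divide $[0,T]$ into $2^m$ intervals of equal clock length. These grids are nested and their union is dense. We take $m$ large, so that $h_{t_it_{i+1}}\le1$. Let $b^m$ be the spatial mollification of $b$ at scale $1/m$ by a nonnegative kernel. It still satisfies (5).

Given $f_0\in L^1_{\rm loc}$, define $f_t$ as follows. On $[t_i,t_{i+1})$, solve $\partial_tf=b^m\cdot\nabla f$ by characteristics. At time $t_{i+1}$, compose the result with $\psi_{t_it_{i+1}}$. Then $f_t=f_s\circ\Theta^m_{st}$ for diffeomorphisms $\Theta^m_{st}$ that do not depend on $f_0$.

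Form $\mu$ from $f$ and $b^m$. By construction,
$$R_{t_it_{i+1}}(\phi)=\mu_{t_it_{i+1}}(P_{t_it_{i+1}}\phi-\phi).$$
By Lemma 2, this satisfies the hypothesis of Lemma 3 for consecutive times. As in Corollary 4, it follows that **(15) and (16) hold for $f$ at grid times**, with $b^m$ in place of $b$ and constants independent of $m$.

*Uniform bounds.* Let $f_0\ge0$ be integrable. Then (17) holds at grid times, and within $[t_i,t_{i+1})$ the mass grows by at most a factor $e$. Hence there is $h_0=h_0(d,p)>0$ such that, for grid times $s<t$ with $h_{st}\le h_0$,
$$\sup_{s\le r\le t}\|f_r\|_{L^1}\le2e\|f_s\|_{L^1}.$$

After decreasing $h_0$, the map $\Theta^m_{st}$ also moves each point by at most $1$. Indeed, suppose that $|(\Theta^m_{st})^{-1}(y)-y|>1$. Let $\phi$ be a translate of a fixed bump function, with $\phi(y)=1$ and support in the unit ball about $y$. Choose $f_s\ge0$ of mass one, with support shrinking to $y$. Then $\langle f_s,\phi\rangle\to1$, while eventually $\langle f_t,\phi\rangle=0$. So (16) gives $1\le Ch_0$, which is false for small $h_0$.

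Iterate these two bounds over a fixed grid whose intervals have $h\le h_0$. Within $[t_i,t_{i+1})$, points move by at most $1$ by (5). For all large $m$, all $t$, and all $f_0\in L^1$, we obtain
$$\|f_0\circ\Theta^m_{0t}\|_{L^1}\le C_*\|f_0\|_{L^1},\qquad\|\Theta^m_{0t}-\mathrm{id}\|_0\le C_*.$$
Consequently $u^m_t=u_0\circ\Theta^m_{0t}$ satisfies
$$\|u^m_t\|_{L^2}^2\le C_*\|u_0\|_{L^2}^2,\qquad\|u^m_t\|_{L^\infty(K)}\le\|u_0\|_{L^\infty(K_{C_*})}.\tag{20}$$

*The limit.* Choose a subsequence along which $u^m_t$ converges weakly in $L^2$ for every $t\in\bigcup_m\mathbb T_m$. For a fixed test function $\phi$, the quantity $\langle u^m_t,\phi\rangle$ obeys (16) at grid times. Its oscillation on $[t_i,t_{i+1})$ tends to zero, uniformly in $i$. Hence the subsequence converges weakly at every time, to a weakly continuous path $u$. This path starts at $u_0$ and satisfies (20).

We have $\operatorname{div}(b^m\phi)\to\operatorname{div}(b\phi)$ in $L^1(0,T;L^2)$. So we may pass to the limit in (15) for $s,t\in\bigcup_m\mathbb T_m$. For $\phi$ supported in $K$, this gives
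$$|u^\natural_{st}(\phi)|\le C_*|K_1|^{1/2}\|u_0\|_{L^2}\,h_{st}^{N+1}\|\phi\|_{N+1}.$$
By (2), $X^n_{st}$ is continuous in $(s,t)$ with values in $W^{N+1,\infty}$. Both sides of the inequality are therefore continuous in $(s,t)$, and it holds for all $s<t$. $\square$

## 6. Proof of the theorem

**(a)** Existence is Proposition 6. Let $u$ be any locally bounded $L^2$ solution. By Proposition 5, $u^2$ is a solution, so (18) gives
$$\sup_t\|u_t\|_{L^2}\le C_*\|u_0\|_{L^2}.$$
Applied to the difference of two solutions, this proves uniqueness. The path $u$ is weakly continuous by (16), and $\|u_t\|_{L^2}$ is continuous by (17). So $u\in C([0,T];L^2)$.

Constants are solutions, so by Proposition 5 every polynomial in $u$ is a solution. Approximate $\beta$ locally uniformly by polynomials. The closure property shows that $\beta(u)$ is a solution.

**(b)** By (a), the map $u_0\mapsto u$ is linear and bounded from a dense subspace of $L^2$ into $C([0,T];L^2)$. Extend it to $L^2$ by continuity. By closure, the resulting path $u$ is a solution, and so is $\beta(u)$ for each bounded Lipschitz $\beta$.

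Finally, let $u$ and $v$ be renormalized $L^2$ solutions with the same initial value. Then $\arctan u$ and $\arctan v$ are bounded $L^2$ solutions with the same initial value. They agree by (a), so $u=v$. $\blacksquare$

## Appendix. Uniqueness fails among all $L^2$ solutions

Bruè, Colombo and Kumar [BCK] proved non-uniqueness of $L^2$ solutions for drifts in $W^{1,1}\cap L^2$. See [CS, Hu] for the sharp uniqueness range. Since (1) also requires $b\in L^1_tL^\infty_x$, we give a variant of their self-similar construction that has this bound.

**Proposition 7.** *Let $d=2$, $T=1$ and $\mathbf X=0$. There are a divergence-free drift satisfying (1) and a solution $u\in C([0,1];L^2)$ with $u_0=0$ and $u_1\ne0$.*

*Proof.* Let $Q=[-\frac12,\frac12]^2$. Consider families $(b^{[\lambda]},f^{[\lambda]})$, indexed by $\lambda\in\{2,4,8,\dots\}$, with the following properties. Both components vanish outside $Q$. The field $b^{[\lambda]}\in L^1(0,1;L^\infty\cap W^{1,1}(\mathbb R^2))$ is divergence-free. The path $f^{[\lambda]}\in C([0,1];L^2)$ consists of probability densities and runs from $\lambda^2\mathbf 1_{Q/\lambda}$ to $\mathbf 1_Q$. Finally, the norm
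$$\sup_\lambda\max\Big\{\int_0^1\|b^{[\lambda]}_t\|_{L^\infty}dt,\ \ \lambda\int_0^1\|Db^{[\lambda]}_t\|_{L^1}dt,\ \ \lambda^{-1}\sup_t\|f^{[\lambda]}_t\|_{L^2}\Big\}$$
is finite. No equation is imposed yet. These families form a complete metric space. It is nonempty: take $b=0$ and interpolate $f$ linearly.

A *copy* of $(b,f)$ in a square of side $\ell$ and centre $c$, during $[t_0,t_0+\tau]$, is $(\frac\ell\tau b,f)$ evaluated at $(\frac{t-t_0}\tau,\frac{x-c}\ell)$. Copying multiplies $\int\|b\|_{L^\infty}$ by $\ell$. It multiplies $\int\|Db\|_{L^1}$ and $\|f\|_{L^2}^2$ by $\ell^2$. The *reversal* of $(b,f)$ is $(-b_{1-t},f_{1-t})$.

Let $k=32$. Divide $Q$ into $k^2$ equal squares $Q_i$ with centres $c_i$, and divide the indices into eight equal batches. Given a family, define a new pair with index $\lambda$ in three stages of equal duration. In a square that is waiting or finished, the velocity is zero and the density does not change.

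1. In the squares $Q_i/\lambda$, which tile $Q/\lambda$, run reversed copies of $(b^{[2]},\lambda^2f^{[2]})$, one batch after another. The density becomes $4\lambda^2$ on the squares of side $\ell=1/(2k\lambda)$ centred at $c_i/\lambda$.
2. Translate these small squares simultaneously, at constant velocities, until their centres are $c_i$. The concentric squares of side $2\ell$ stay in $Q$ and have disjoint interiors. Cut off the linear stream function of each translation within the corresponding larger square. This gives a smooth divergence-free field that produces the motion, with $|b|\le C$ and $\|Db\|_{L^1}\le Ck^2\ell\le C/\lambda$.
3. In the squares $Q_i$, run copies of $(b^{[2\lambda]},f^{[2\lambda]})$, one batch after another. The final density is $\mathbf 1_Q$.

This defines a map of the space into itself. If two families are at distance $\delta$, the scaling rules bound the three quantities in the norm of the difference of their images by
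$$8\Big(\frac1{k\lambda}+\frac1k\Big)\delta,\qquad\Big(\frac1{2\lambda}+\frac12\Big)\delta,\qquad\sqrt{\frac48}\,\delta.$$
Each is at most $\frac34\delta$, so the map has a fixed point.

For the fixed point, let $E$ be the supremum of
$$\Big|\langle f^{[\lambda]}_t-f^{[\lambda]}_s,\phi\rangle-\int_s^t\langle f^{[\lambda]}_rb^{[\lambda]}_r,\nabla\phi\rangle\,dr\Big|$$
over all $\lambda,s,t$ and all smooth $\phi$ with $|\nabla\phi|\le1$. It is finite, because the densities have mass one and are supported in $Q$. Copying multiplies this defect by $\ell^3$, and stage 2 has no defect. Therefore
$$E\le k^2\lambda^2(k\lambda)^{-3}E+k^2k^{-3}E\le\frac2kE,$$
so $E=0$. Thus each pair solves $\partial_tf+\operatorname{div}(bf)=0$.

Also $\operatorname{div}(b^{[2]}\mathbf 1_Q)=\operatorname{div}b^{[2]}=0$. Hence $u_t=f^{[2]}_{1-t}-\mathbf 1_Q$ solves $\partial_tu=b^{[2]}_{1-t}\cdot\nabla u$, with $u_0=0$ and $u_1\neq0$. $\square$

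## References

[Ba] I. Bailleul, *Flows driven by rough paths*, Rev. Mat. Iberoam. 31 (2015); arXiv:1203.0888.

[BCK] E. Bruè, M. Colombo, A. Kumar, *Sharp nonuniqueness in the transport equation with Sobolev velocity field*, arXiv:2405.01670.

[BDFT] C. Bellingeri, A. Djurdjevac, P. K. Friz, N. Tapia, *Transport and continuity equations with (very) rough noise*, arXiv:2002.10432.

[BG] I. Bailleul, M. Gubinelli, *Unbounded rough drivers*, Ann. Fac. Sci. Toulouse Math. 26 (2017), 795–830.

[BL] A. Brault, A. Lejay, *The non-linear sewing lemma I: weak formulation*, arXiv:1810.11987.

[CS] R. Colombo, M. Sorella, *On the optimal uniqueness of signed solutions for the continuity equation with Sobolev velocity fields*, arXiv:2612.02149.

[Da] A. M. Davie, *Differential equations driven by rough paths: an approach via discrete approximation*, Appl. Math. Res. Express (2008).

[DGHT] A. Deya, M. Gubinelli, M. Hofmanová, S. Tindel, *A priori estimates for rough PDEs with application to rough conservation laws*, J. Funct. Anal. 276 (2019), 3577–3645.

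[DL] R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989), 511–547.

[FO] P. Friz, H. Oberhauser, *On the splitting-up method for rough (partial) differential equations*, J. Differential Equations 251 (2011).

[GLN] L. Galeati, J.-M. Leahy, T. Nilssen, *On the well-posedness of (nonlinear) rough continuity equations*, J. Differential Equations 462 (2026), 114124.

[HN] A. Hocquet, T. Nilssen, *An Itô formula for rough partial differential equations and some applications*, arXiv:1806.10427.

[Hu] L. Huysmans, *The sharp well-posedness threshold for transport and applications to fluid equations*, arXiv:2612.05928.

[Le] A. Lejay, *Constructing general rough differential equations through flow approximations*, Electron. J. Probab. 27 (2022).

[NV] T. Nilssen, J. P. Vean, *Higher order unbounded rough drivers*, arXiv:2609.05353.
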